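# The symplectic structure of twistor spaces in negative curvature

Claude

*Autonomous unpublished manuscript*

## Introduction

This paper deals with two questions about the twistor space of a simply connected manifold of negative curvature: its identification up to symplectomorphism, and the symplectic size of the part lying over a geodesic ball.

Let $X$ be an oriented Riemannian manifold of dimension $2n\geq 4$. Its twistor space $Z(X)$ is the bundle of positive orthogonal complex structures $j$ on the tangent spaces of $X$. It carries the almost complex structure $J$ of Eells and Salamon [ES] and a closed $2$-form $\omega$ introduced by Reznikov [Re]. This form tames $J$ exactly when the curvature expression
$$Q(j,v)=-\tfrac12\operatorname{tr}\big(j\,R(v,jv)\big)$$
is positive for all $j$ and all $v\neq0$. This happens, for instance, when the curvature is negative and sufficiently pinched.

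These spaces are a basic source of non-Kähler symplectic manifolds. Fine and Panov used them to construct symplectic Calabi–Yau manifolds for $n=2$ and symplectic Fano manifolds for $n\geq3$ [FP1, FP2]. Evans studied their quantum cohomology and their Lagrangian submanifolds [Ev].

When $X$ is simply connected, one would like to recognize $Z(X)$. Fine and Panov proved that $Z(\mathbb H^4)$ is symplectomorphic to the resolved conifold $\mathcal O(-1)\oplus\mathcal O(-1)\to\mathbb{CP}^1$ [FP1]. To our knowledge, such identifications were available only for metrics with a large isometry group.

For the manifold $X$ itself, the analogous problem has been solved without any symmetry. McDuff proved that a complete simply connected Kähler manifold of nonpositive curvature is symplectomorphic to $\mathbb R^{2n}$ [Mc]. Cristofaro-Gardiner recently extended this to almost Kähler manifolds [CG], answering the symplectic Hadamard question of McDuff and Salamon. Neither theorem applies to $Z(X)$, which is not aspherical and so has no complete metric of nonpositive curvature. The twistor counterpart of that question is:

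> If $X$ is complete, simply connected and negatively curved, and $\omega$ tames $J$, does the symplectic manifold $Z(X)$ depend on the metric?

We show that it does not, unless the curvature decays too fast, and we find the exact threshold.

Section 1 recalls the twistor constructions and introduces the model. Let $F_n=SO(2n)/U(n)$ be the twistor fibre, and put
$$E_n=\{(j,w)\in F_n\times\mathbb C^{2n}\ ;\ jw=iw\}.$$
This is the tautological holomorphic vector bundle over $F_n$. We give it the Kähler form induced by $\omega|_{F_n}$ and the flat form of $\mathbb C^{2n}$. The manifold $E_2$ is the resolved conifold.

Section 2 studies a Moser flow that runs for infinite time and contracts $Z(X)$ onto one fibre. Section 3 shows that this flow has a limit after rescaling, which gives our main result. We write $r$ for the distance to a base point $o\in X$.

**Theorem A.** *Let $X$ be complete and simply connected, and assume that $\omega$ tames $J$. If $n=2$, assume also that the sectional curvature is nonpositive. Then $Z(X)$ is symplectomorphic to an open subset of $E_n$. If moreover $Q(j,v)\geq\kappa(r)|v|^2$ for a positive continuous function $\kappa$ with*
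$$\int_0^\infty r\,\kappa(r)\,dr=\infty,$$
*then $Z(X)$ is symplectomorphic to $E_n$, equivariantly for the orientation-preserving isometries fixing $o$.*

**Corollary B.**

1. *If $X$ is complete and simply connected, with sectional curvature in $[-1,-\delta]$ and $\delta>\frac{2n-2}{2n+1}$, then $Z(X)$ is symplectomorphic to $E_n$.*
2. *Let $M$ be a closed oriented $2n$-manifold for which $\omega$ tames $J$, with nonpositive curvature if $n=2$. Then the universal cover of $Z(M)$ is symplectomorphic to $E_n$.*

The second statement applies to the almost hyperbolic manifolds of Gromov and Thurston [GT], which have no hyperbolic metric.

Section 4 computes the symplectomorphism for rotationally symmetric metrics. The computation shows that the integral condition in Theorem A cannot be weakened (Proposition 4.1). It also leads to a comparison theorem.

**Theorem C.** *Let $X$ be complete and simply connected, with $Q(j,v)\geq|v|^2$. If $n=2$, assume also that the sectional curvature is at most $-1$. Then there is a symplectomorphism $\Psi:Z(\mathbb H^{2n})\to Z(X)$ such that $r\circ\Psi\leq r$.*

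**Corollary D.** *Let $M$ be a closed oriented $4$-manifold with $Q(j,v)\geq|v|^2$ and sectional curvature at most $-1$. If the injectivity radius of $M$ at some point is $\rho$, then $Z(M)$ contains Darboux balls of every capacity less than $2\pi(\cosh\rho-1)$.*

Several devices in the proof come from earlier work. Karshon and Tolman [KT] and Deltour [De, Chapter 4] integrate Moser's vector field on a non-compact manifold by means of proper moment maps, which the flow conserves. We have no group action, and use instead proper functions that are monotone along the flow. Deforming a symplectic form through plurisubharmonic potentials goes back to Eliashberg and Gromov [EG]. Testing Moser's equation against $J$ of the Moser field is done by Hu and Shende [HS, §4], and rescaling towards a tangent space is used in [Mc].

We do not treat metrics for which $\omega$ is nondegenerate but does not tame $J$.

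## Notations

The Levi-Civita connection of $X$ is $\nabla$, its curvature is $R(v,v')=[\nabla_v,\nabla_{v'}]-\nabla_{[v,v']}$, and $K$ is the sectional curvature. We set $V=T_oX$ and $V_{\mathbb C}=V\otimes\mathbb C$.

We write $\pi:Z\to X$ for the twistor fibration, and identify functions on $X$ with their pull-backs to $Z$. We put $d^cu=-du\circ J$. A $2$-form $\Omega$ *tames* $J$ if $\Omega(\xi,J\xi)>0$ for all $\xi\neq0$; it is then nondegenerate. The capacity of a Euclidean ball is the area of its equatorial disc.

## 1. Twistor spaces

This section fixes the conventions and collects the formulas used later. Paragraphs 1.1 and 1.2 are classical [ES, Re, FP1].

### 1.1. The Eells–Salamon structure

The bundle $\pi^*TX$ has a tautological complex structure $j$. We write a tangent vector $\xi$ to $Z$ as a pair $(v,a)$, where $v=d\pi(\xi)$ and $a=\nabla_\xi j$. The endomorphism $a$ is skew-symmetric and anticommutes with $j$, so $ja$ is skew-symmetric too. The Eells–Salamon structure is
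$$J(v,a)=(jv,-ja).$$

**Lemma 1.1.** *Let $u$ be a smooth function on $X$. For $\xi=(v,a)$ and $\xi'=(v',a')$,*
$$dd^cu(\xi,\xi')=\langle a\nabla u+j\nabla_v\nabla u,\,v'\rangle-\langle a'\nabla u+j\nabla_{v'}\nabla u,\,v\rangle. \tag{1.1}$$
*In particular,*
$$dd^cu(\xi,J\xi)=\operatorname{Hess}u(v,v)+\operatorname{Hess}u(jv,jv). \tag{1.2}$$

*Proof.* We have $d^cu=\langle j\nabla u,d\pi\rangle$. Since $\nabla$ is torsion-free, the $\pi^*TX$-valued form $d\pi$ is covariantly closed, and (1.1) follows. For $\xi'=J\xi$, the terms containing $a$ add up to $\langle a\nabla u,jv\rangle+\langle ja\nabla u,v\rangle=0$. The other two terms give (1.2). ∎

### 1.2. The Reznikov form

The connection $\nabla-\frac12j\nabla j$ on $\pi^*TX$ makes $j$ parallel. Its curvature is
$$\tilde R(\xi,\xi')=\tfrac12\big(R(v,v')-jR(v,v')j\big)-\tfrac14[a,a'].$$
The Reznikov form is $\omega=-\frac12\operatorname{tr}(j\tilde R)$, which is closed by the Bianchi identity. Explicitly,
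$$\omega(\xi,\xi')=-\tfrac12\operatorname{tr}\big(jR(v,v')\big)+\tfrac14\operatorname{tr}(jaa'). \tag{1.3}$$
Writing $|a|^2=-\operatorname{tr}a^2$, we get
$$\omega(\xi,J\xi)=Q(j,v)+\tfrac14|a|^2. \tag{1.4}$$
If $(e_1,je_1,\dots,e_n,je_n)$ is an orthonormal basis, then
$$-\tfrac12\operatorname{tr}\big(jR(v,v')\big)=-\sum_{k=1}^n\langle R(v,v')je_k,e_k\rangle. \tag{1.5}$$

**Lemma 1.2.** *At each point of $X$, the following statements hold.*

1. *If $-1\leq K\leq-\delta$, then $Q(j,v)\geq\big(\delta-\frac23(n-1)(1-\delta)\big)|v|^2$.*
2. *If $n\geq3$ and $Q(j,v)\geq\kappa|v|^2$ for all $j$ and $v$, then $K\leq-\kappa$.*

*Proof.* Take $|v|=1$, $v'=jv$ and $e_1=v$ in (1.5). The first term is $-K(v,jv)\geq\delta$. By Berger's inequality [Be], the curvature tensor evaluated on four orthonormal vectors has absolute value at most $\frac23(1-\delta)$. This bounds the other $n-1$ terms and proves (1).

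For (2), let $(v,v')$ be an orthonormal basis of a plane $P$. The structures $j$ with $jv=v'$ are the sums $j_P\oplus j'$, where $j_P$ is fixed and $j'$ runs through an orbit of $SO(P^\perp)$. The average of $j'$ over this orbit is central in $\mathfrak{so}(2n-2)$, so it vanishes when $n\geq3$. As $Q(j,v)$ is affine in $j'$, its average is $-K(v,v')$. ∎

### 1.3. Twistor subbundles and their linear models

Our argument applies to a class of submanifolds of $Z$ at no extra cost.

**Definition 1.3.** A *twistor subbundle* is a nonempty submanifold $Y\subset Z$, closed as a subset, such that $J(TY)=TY$ and $\pi|_Y$ is a submersion.

The map $\pi|_Y$ is then a fibre bundle. Its fibre $F$ over $o$ is a compact complex submanifold of the twistor fibre, for the complex structure $a\mapsto-ja$. We put
$$E_F=\{(j,w)\in F\times V_{\mathbb C}\ ;\ jw=iw\},$$
and identify $E_F$ with $V\times F$ by $w=(x-ijx)/\sqrt2$. Note that $|w|=|x|$.

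Let $\Omega_F$ be a closed $2$-form on $F$ taming its complex structure. We denote by $\sigma_0$ the restriction to $E_F$ of the sum of $\Omega_F$ and the flat Kähler form of $V_{\mathbb C}$.

**Lemma 1.4.** *The manifold $E_F$ is a complex submanifold of $F\times V_{\mathbb C}$, and $\sigma_0$ is symplectic. On $V\times F$,*
$$\sigma_0=\Omega_F+\tfrac12\,d\langle jx,dx\rangle. \tag{1.6}$$

*Proof.* The tangent space of $E_F$ is defined by $aw+(j-i)\dot w=0$. Since $-jaw=ajw=iaw$, it is stable under $(a,\dot w)\mapsto(-ja,i\dot w)$. So $E_F$ is a complex submanifold and $\sigma_0$ tames its complex structure.

Write $w=p+iq$. The flat form has the primitive $\frac12(\langle p,dq\rangle-\langle q,dp\rangle)$. On $E_F$ we have $\langle p,q\rangle=0$, so this primitive restricts to $-\langle q,dp\rangle=\frac12\langle jx,dx\rangle$. ∎

## 2. A Moser flow in infinite time

Until the end of paragraph 3.2, we make the following two hypotheses.

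**(H1)** The manifold $X$ is complete and simply connected, and $K\leq-f''(r)/f(r)$. Here $f$ is a smooth odd function with $f'(0)=1$ and $f''\geq0$ on $[0,\infty)$.

**(H2)** The submanifold $Y\subset Z$ is a twistor subbundle, and $\Omega$ is a closed $2$-form on $Y$ taming $J$. The function $\kappa$ is positive and continuous, and $\Omega(\xi,J\xi)\geq\kappa(r)|d\pi(\xi)|^2$.

The choice $f(r)=r$ in (H1) just means $K\leq0$. In all cases $f'\geq1$ and $f(r)\geq r$ for $r\geq0$. A function $\kappa$ as in (H2) exists for every taming form, because $r$ is proper on $Y$. We set
$$A(r)=\int_0^r\kappa f .$$

### 2.1. Definition of the flow

The function $u=\int_0^rf$ is smooth on $X$. The Hessian comparison theorem [GW] gives $\operatorname{Hess}r\geq\frac{f'}{f}(g-dr^2)$, where $g$ is the metric. Hence $\operatorname{Hess}u\geq f'(r)\,g$.

On $Y$, put
$$\eta=d^cu,\qquad\Omega_t=\Omega+t\,d\eta\quad(t\geq0).$$
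By (1.2), for $\xi=(v,a)$ tangent to $Y$,
$$\Omega_t(\xi,J\xi)\ \geq\ \Omega(\xi,J\xi)+2tf'|v|^2\ \geq\ (\kappa+2tf')|v|^2. \tag{2.1}$$
Thus each $\Omega_t$ tames $J$ and is symplectic. We define Moser's vector field $N_t$ by
$$\iota_{N_t}\Omega_t=-\eta .$$
It vanishes along $F$. An integral curve is therefore either constant in $F$ or disjoint from $F$. Since $\eta(J\xi)=du(\xi)$, we have, outside $F$,
$$\Omega_t(N_t,JN_t)=-f(r)\,dr(N_t). \tag{2.2}$$

### 2.2. Two monotone functions

**Proposition 2.1.** *Along every integral curve of $N_t$, the function $r$ is nonincreasing and the function*
$$H_t=A(r)+t\,f(r)^2$$
*is nondecreasing.*

*Proof.* We may assume that the curve is disjoint from $F$. By (2.1) and (2.2),
$$(\kappa+2tf')\,dr(N_t)^2\leq-f\,dr(N_t).$$
Hence $dr(N_t)\leq0$ and $(\kappa+2tf')\,dr(N_t)\geq-f$. The derivative of $H_t$ along the curve is $f^2+f\,(\kappa+2tf')\,dr(N_t)$, which is therefore nonnegative. ∎

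As $r$ is proper on $Y$, the flow $\varphi_t$ of $N_t$, starting at time $0$, is defined on all of $Y$ for every $t\geq0$. It is an open embedding, and Cartan's formula gives $\varphi_t^*\Omega_t=\Omega$.

### 2.3. The rate of contraction

We identify $X$ with $V$ by the exponential map. We also choose a trivialization $Y\simeq V\times F$ that is the identity over $o$. Thus $r=|x|$. Let $\delta_s(x,j)=(sx,j)$, and let $\mathcal E=\sum x_k\partial_{x_k}$ be the Euler field. It satisfies $d\pi(\mathcal E)=r\partial_r$.

The formula $\eta=f(r)\langle j\partial_r,d\pi\rangle$ shows that, in these coordinates,
$$\eta=\sum_k\eta_k(x,j)\,dx_k,\qquad\eta_k=(jx)_k+O(|x|^2),\qquad\eta(\mathcal E)=0. \tag{2.3}$$

**Proposition 2.2.** *For every $y\in Y$, the function $\sqrt t\;r(\varphi_t(y))$ is bounded on $[0,\infty)$.*

*Proof.* We may assume $y\notin F$. The trajectory stays in the compact set $\{r\leq r(y)\}$, and all estimates below are made on this set, for $t\geq1$. Fix a Riemannian norm $\|\cdot\|$ on $Y$. The letters $c$ and $C$ denote positive constants independent of $t$. By (2.1),
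$$\Omega_t(\xi,J\xi)\geq c\,\big(\|\xi\|^2+t\,|d\pi(\xi)|^2\big). \tag{2.4}$$
Both $\|\mathcal E\|$ and $\|J\mathcal E\|$ are at most $Cr$.

*Step 1: the distance decays like a power of $t$.*

For a vertical vector $\xi=(0,a)$, formula (1.1) gives
$$d\eta(\xi,J\mathcal E)=rf\,\langle a\partial_r,j\partial_r\rangle=0,$$
because $ja$ is skew-symmetric. Since $\pi|_Y$ is a submersion, it follows that $|d\eta(\xi,J\mathcal E)|\leq Cr\,|d\pi(\xi)|$ for every $\xi$. Therefore
$$r^2\leq rf=\eta(J\mathcal E)=-\Omega_t(N_t,J\mathcal E)\leq Cr\,\big(\|N_t\|+t\,|d\pi(N_t)|\big).$$
Divide by $r$, take squares, and use (2.4) and (2.2). This yields
$$r^2\leq Ct\,\Omega_t(N_t,JN_t)=-Ct\,f\,dr(N_t).$$
As $f\leq Cr$, we get $dr(N_t)\leq-c\,r/t$. Along the trajectory, then,
$$r\leq C\,t^{-c}. \tag{2.5}$$

*Step 2: the exponent is $1/2$.*

Put $W=N_t+\frac1{2t}\mathcal E$. By (2.3), $\iota_{\mathcal E}d\eta=L_{\mathcal E}\eta=\sum(\mathcal E\eta_k+\eta_k)\,dx_k$. Hence
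$$\iota_W\Omega_t=\frac1{2t}\,\iota_{\mathcal E}\Omega+\frac12\sum_k(\mathcal E\eta_k-\eta_k)\,dx_k .$$
The functions $\eta_k$ vanish at $x=0$, so $\mathcal E\eta_k-\eta_k=O(r^2)$ by Taylor's formula.

Let $m^2=\|W\|^2+t\,|d\pi(W)|^2$. Evaluate the last identity on $JW$, and note that $|d\pi(JW)|=|d\pi(W)|$. With (2.4) we obtain
$$m^2\leq C\Big(\frac rt\,\|W\|+r^2\,|d\pi(W)|\Big)\leq C\,m\,\Big(\frac rt+\frac{r^2}{\sqrt t}\Big).$$
Consequently $|d\pi(W)|\leq m/\sqrt t\leq Cr\,(t^{-3/2}+r/t)$. Along the trajectory,
$$\Big|\frac d{dt}\log\big(\sqrt t\,r\big)\Big|=\frac{|dr(W)|}{r}\leq C\Big(t^{-3/2}+\frac rt\Big).$$
By (2.5), the right-hand side is integrable on $[1,\infty)$. ∎

## 3. Symplectic structure of twistor subbundles

We now take the limit of the flow as $t\to\infty$. The model $E_F$ carries the form $\sigma_0$ of paragraph 1.3, with $\Omega_F=\Omega|_F$.

**Theorem 3.1.** *Assume (H1) and (H2). For every $y\in Y$, the limit*
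$$\Phi(y)=\lim_{t\to\infty}\Big(\sqrt{2t}\,\exp_o^{-1}\pi(\varphi_t(y)),\ \varphi_t(y)\Big) \tag{3.1}$$
*exists and belongs to $V\times F=E_F$. The map $\Phi$ has the following properties.*

1. *It is an open symplectic embedding of $(Y,\Omega)$ into $(E_F,\sigma_0)$, equal to the identity on $F$.*
2. *If $\Phi(y)=(x,j)$, then $A(r(y))\leq\frac12|x|^2$.*
3. *Its image contains $\{\frac12|x|^2<A(\infty)\}$.*

*In particular, $\Phi$ is a symplectomorphism onto $E_F$ when $A(\infty)=\infty$.*

### 3.1. The rescaled flow

For $s\in(0,1]$, set $t(s)=\dfrac{1-s^2}{2s^2}$, so that $t'(s)=-s^{-3}$. Define
$$\sigma_s=\delta_s^*\Omega_{t(s)},\qquad U_s=-\frac1s\,\mathcal E-\frac1{s^3}\,\delta_s^*N_{t(s)} .$$
A curve $y(t)$ is an integral curve of $N_t$ if and only if $\delta_s^{-1}(y(t(s)))$ is an integral curve of $U_s$. The flow of $U_s$ starting at $s=1$ is thus $\psi_s=\delta_s^{-1}\circ\varphi_{t(s)}$, and $\psi_s^*\sigma_s=\Omega$.

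**Lemma 3.2.** *The forms $\sigma_s$ and the vector fields $U_s$ extend smoothly to $s\in[0,1]$. At $s=0$, the form is $\sigma_0$.*

*Proof.* By (2.3), the forms
$$\eta^s=s^{-2}\delta_s^*\eta=\sum_k s^{-1}\eta_k(sx,j)\,dx_k$$
extend smoothly to $s=0$, with $\eta^0=\langle jx,dx\rangle$. Therefore
$$\sigma_s=\delta_s^*\Omega+\frac{1-s^2}{2}\,d\eta^s$$
extends smoothly, and its value at $0$ is (1.6). By Lemma 1.4, $\sigma_s$ is nondegenerate for every $s\in[0,1]$.

It remains to show that $\iota_{U_s}\sigma_s$ extends smoothly. By definition,
$$\iota_{U_s}\sigma_s=-\frac1s\,\delta_s^*(\iota_{\mathcal E}\Omega)-\frac{t(s)}s\,\delta_s^*(\iota_{\mathcal E}d\eta)+\frac1s\,\eta^s .$$
Since $\eta(\mathcal E)=0$, we have
$$\delta_s^*(\iota_{\mathcal E}d\eta)=s\,\partial_s(s^2\eta^s)=2s^2\eta^s+s^3\partial_s\eta^s.$$
The terms in $\eta^s/s$ cancel, leaving
$$\iota_{U_s}\sigma_s=-\frac1s\,\delta_s^*(\iota_{\mathcal E}\Omega)+s\,\eta^s-\frac{1-s^2}2\,\partial_s\eta^s .$$
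The family $\delta_s^*(\iota_{\mathcal E}\Omega)$ is smooth and vanishes at $s=0$, because $\mathcal E$ vanishes on $F$. So the first term is smooth as well. ∎

### 3.2. Proof of Theorem 3.1

Let $y\in Y$. The $V$-component of $\psi_s(y)$ has norm $\sqrt{1+2t}\;r(\varphi_t(y))$, where $t=t(s)$. By Proposition 2.2, the curve $\psi_s(y)$ stays in a compact set. By Lemma 3.2, it extends to $s=0$, and its endpoint is the limit (3.1).

Thus $\Phi$ is the flow of the smooth field $U_s$ from time $1$ to time $0$. It is therefore an open embedding, and $\Phi^*\sigma_0=\Omega$ by continuity. It fixes $F$ because $U_s$ vanishes there. This proves (1).

In the rescaled coordinates, the function $H_t$ of Proposition 2.1 becomes
$$G_s(x)=A(s|x|)+\frac{1-s^2}{2s^2}\,f(s|x|)^2 .$$
It extends continuously to $[0,1]\times V$, with $G_0(x)=\frac12|x|^2$ and $G_1(x)=A(|x|)$. Since $t(s)$ is decreasing, $G_s$ is nonincreasing in $s$ along the integral curves of $U_s$. This proves (2).

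For (3), consider the integral curve of $U_s$ that starts at time $0$ from a point with $\frac12|x|^2=b<A(\infty)$. As long as it is defined, it satisfies $G_s\leq b$.

- For $s\leq\frac12$, this gives $\frac38|x|^2\leq b$, since $f(r)\geq r$.
- For $s\geq\frac12$, it gives $A(|x|/2)\leq b$, which also bounds $|x|$.

The curve therefore stays in a compact set and is defined up to $s=1$. Its endpoint is a preimage of its starting point under $\Phi$. ∎

### 3.3. The case of the full twistor space

*Proof of Theorem A.* We have $K\leq0$, by assumption if $n=2$ and by Lemma 1.2 (2) if $n\geq3$. Take $Y=Z$, $\Omega=\omega$ and $f(r)=r$. Hypothesis (H2) follows from (1.4). By (1.3), the restriction of $\omega$ to the fibre does not involve the curvature, so the model $(E_F,\sigma_0)$ is $E_n$.

Theorem 3.1 gives the open embedding. It is onto if $A(\infty)=\int_0^\infty r\kappa$ is infinite. An orientation-preserving isometry fixing $o$ preserves $\omega$ and $\eta$, so it commutes with $\varphi_t$. By (3.1), $\Phi$ intertwines it with the action of its differential on $E_n$. ∎

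*Proof of Corollary B.* The constant in Lemma 1.2 (1) is positive exactly when $\delta>\frac{2n-2}{2n+1}$. So (1) follows from Theorem A with $\kappa$ constant.

For (2), the fibre $F_n$ is simply connected, so the universal cover of $Z(M)$ is $Z(\tilde M)$. Compactness of $M$ provides a constant $\kappa>0$, and Theorem A applies again. ∎

**Remark 3.3.** In the setting of Corollary B (1), $Z(X)$ is symplectomorphic to $Z(\mathbb H^{2n})$. So $SO_0(2n,1)$ acts on it transitively by symplectomorphisms, even if $X$ has no nontrivial isometry.

The map $\Phi$ also straightens the Lagrangian submanifolds introduced by Reznikov. For a complete connected totally geodesic $n$-dimensional submanifold $\Sigma\subset X$, let $L_\Sigma$ be the set of structures $j$ over $\Sigma$ such that $j(T\Sigma)=T\Sigma^\perp$.

**Proposition 3.4.** *Assume all the hypotheses of Theorem A, and let $o\in\Sigma$. Then*
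$$\Phi(L_\Sigma)=T_o\Sigma\times(L_\Sigma\cap F).$$

*Proof.* The manifold $L_\Sigma$ is a closed subset of $Z$ and fibres over $\Sigma$ with fibre $SO(n)$. Its dimension is $n(n+1)/2$, half that of $Z$.

The splitting $T\Sigma\oplus T\Sigma^\perp$ is parallel along $\Sigma$. For vectors tangent to $L_\Sigma$, the endomorphism $R(v,v')$ preserves the two summands, while $j$, $a$ and $a'$ exchange them. So both traces in (1.3) vanish. Moreover $\eta$ vanishes on $L_\Sigma$, because $\nabla u$ is tangent to $\Sigma$.

Thus $L_\Sigma$ is Lagrangian for every $\Omega_t$, and $N_t$ is tangent to it. By (3.1), $\Phi(L_\Sigma)$ lies in the connected manifold $T_o\Sigma\times(L_\Sigma\cap F)$. It is closed in this manifold and has the same dimension, so the two are equal. ∎

## 4. Examples and applications

### 4.1. Rotationally symmetric metrics

Let $\kappa$ be a smooth, even, positive function that is nonincreasing on $[0,\infty)$. Let $f$ solve $f''=\kappa f$ with $f(0)=0$ and $f'(0)=1$. We denote by $X_\kappa$ the space $\mathbb R^{2n}$ with the metric $dr^2+f(r)^2g_{S^{2n-1}}$.

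**Proposition 4.1.** *The manifold $X_\kappa$ satisfies $K\leq-\kappa(r)$ and $Q(j,v)\geq\kappa(r)|v|^2$. For these functions $f$ and $\kappa$, the inequality of Theorem 3.1 (2) is an equality:*
$$\tfrac12|x|^2=A(r)=f'(r)-1.$$
*The twistor space $Z(X_\kappa)$ is symplectomorphic to $E_n$ if and only if $\int_0^\infty r\kappa(r)\,dr=\infty$.*

*Proof.* The curvature operator has eigenvalue $-\kappa$ on the bivectors $\partial_r\wedge v$. On $\Lambda^2(\partial_r^\perp)$ it has eigenvalue $-\beta$, where
$$\beta=\frac{f'^2-1}{f^2}=\frac1{f^2}\int_0^r\kappa\,(f^2)'\ \geq\ \kappa(r).$$
So $K\leq-\kappa$. Taking $e_1=\partial_r$ in (1.5), the horizontal part of $\omega$ is
$$\kappa\,e_1^*\wedge(je_1)^*+\beta\sum_{k\geq2}e_k^*\wedge(je_k)^* .$$
Hence $Q(j,v)\geq\kappa|v|^2$.

Lift $\partial_r$ horizontally. The last formula gives $\iota_{\partial_r}\omega=\kappa\,d^cr$. Since $\operatorname{Hess}u=f'g$, formula (1.1) gives $\iota_{\partial_r}d\eta=2f'\,d^cr$. As $\eta=f\,d^cr$, we find
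$$N_t=-\frac{f}{\kappa+2tf'}\,\partial_r .$$
So $H_t$ is constant along the flow, which proves the equality.

If $\int r\kappa$ is infinite, Theorem A applies. Suppose it is finite. Convexity of $f$ gives $f\leq rf'$, so $(\log f')'\leq r\kappa$ and $f'$ is bounded. The image of $\Phi$ is then relatively compact. Thus $Z(X_\kappa)$ has finite symplectic volume, whereas $E_n$ has infinite volume. ∎

*Proof of Theorem C.* We have $K\leq-1$, by assumption or by Lemma 1.2 (2). Apply Theorem 3.1 to $X$ and to $\mathbb H^{2n}$, with $f=\sinh$ and $\kappa=1$, so that $A(r)=\cosh r-1$. Identify the two tangent spaces at the base points by an oriented isometry. We obtain symplectomorphisms $\Phi_X$ and $\Phi_{\mathbb H}$ onto $E_n$.

Put $\Psi=\Phi_X^{-1}\circ\Phi_{\mathbb H}$. If $\Phi_{\mathbb H}(y)=(x,j)$, then Theorem 3.1 (2) and Proposition 4.1 give
$$\cosh r(\Psi(y))-1\ \leq\ \tfrac12|x|^2\ =\ \cosh r(y)-1 .$$
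Hence $r\circ\Psi\leq r$. ∎

### 4.2. Darboux balls in dimension six

*Proof of Corollary D.* Put $\ell=2\pi(\cosh\rho-1)$. Apply Theorem 3.1 to $\tilde M$, with $f=\sinh$, $\kappa=1$ and $o$ above the given point. The map $\Phi^{-1}$ sends the tube $T=\{\pi|w|^2<\ell\}\subset E_2$ into $\{r<\rho\}$, and this set projects injectively to $Z(M)$. It suffices to find the balls in $T$.

By (1.4), $F_2$ is a round sphere of area $4\pi$. Under the decomposition $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$ given by $SU(2)\times SU(2)$, the planes $\ker(j-i)$ are the planes $D\otimes\mathbb C^2$ with $D\in\mathbb{CP}^1$. Over $D=[1:z]$ we may thus write $w=(w_1,w_2,zw_1,zw_2)$.

Where $zw_1w_2\neq0$, let $\theta_0,\theta_1,\theta_2\in\mathbb R/\mathbb Z$ be the arguments of $z,w_1,w_2$ divided by $2\pi$. Then $\sigma_0=\sum dp_k\wedge d\theta_k$, with
$$p_k=\pi(1+|z|^2)|w_k|^2\quad(k=1,2),\qquad p_0=\frac{|z|^2}{1+|z|^2}\,(4\pi+p_1+p_2).$$
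So $T$ contains the product of the torus $(\mathbb R/\mathbb Z)^3$ with
$$\{p_1>0,\ \ p_2>0,\ \ p_1+p_2<\ell,\ \ 0<p_0<4\pi+p_1+p_2\}.$$
The part of this set where $p_0<p_1$ is the standard open simplex of size $\ell$, in the unimodular coordinates $(p_0,\ p_1-p_0,\ p_2)$. By Traynor's construction [Tr], the product of this simplex with $(0,1)^3$ contains symplectic balls of every capacity less than $\ell$. ∎

### 4.3. Other twistor subbundles

**Example 4.2.** Let $X$ be a quaternion-Kähler manifold of dimension $4m\geq8$ with negative scalar curvature. Its compatible complex structures form a parallel $2$-sphere bundle $Y\subset Z$. The fibres are stable under $a\mapsto-ja$, so $Y$ is a twistor subbundle. On $Y$, the expression $Q(j,v)$ is a positive constant times $|v|^2$ [Bs, Chapter 14].

Here $V_{\mathbb C}=\mathbb C^2\otimes\mathbb C^{2m}$, and the fibres of $E_F$ are the spaces $D\otimes\mathbb C^{2m}$. If $X$ is complete, simply connected and nonpositively curved, Theorem 3.1 shows that $(Y,\omega)$ is symplectomorphic to the total space of $\mathcal O(-1)^{\oplus2m}\to\mathbb{CP}^1$.

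**Example 4.3.** An almost Kähler structure $j$ satisfies $\nabla_{jv}j=-j\nabla_vj$. Its graph is therefore a twistor subbundle whose fibre is a point. With $\Omega$ the given symplectic form, Theorem 3.1 reduces to the theorems of McDuff [Mc] and Cristofaro-Gardiner [CG]. We claim no novelty for this case.

## References

[Be] M. Berger, *Sur quelques variétés riemanniennes suffisamment pincées*, Bull. Soc. Math. France 88 (1960).

[Bs] A. Besse, *Einstein manifolds*, Springer, 1987.

[CG] D. Cristofaro-Gardiner, *The symplectic Hadamard question*, arXiv:2607.12940.

[De] G. Deltour, *Propriétés symplectiques et hamiltoniennes des orbites coadjointes holomorphes*, thesis, Université Montpellier II, 2010.

[EG] Y. Eliashberg and M. Gromov, *Convex symplectic manifolds*, Proc. Sympos. Pure Math. 52, Part 2 (1991).

[ES] J. Eells and S. Salamon, *Twistorial construction of harmonic maps of surfaces into four-manifolds*, Ann. Scuola Norm. Sup. Pisa 12 (1985).

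[Ev] J. D. Evans, *Quantum cohomology of twistor spaces and their Lagrangian submanifolds*, J. Differential Geom. 96 (2014).

[FP1] J. Fine and D. Panov, *Symplectic Calabi–Yau manifolds, minimal surfaces and the hyperbolic geometry of the conifold*, J. Differential Geom. 82 (2009).

[FP2] J. Fine and D. Panov, *Hyperbolic geometry and non-Kähler manifolds with trivial canonical bundle*, Geom. Topol. 14 (2010).

[GT] M. Gromov and W. Thurston, *Pinching constants for hyperbolic manifolds*, Invent. Math. 89 (1987).

[GW] R. Greene and H. Wu, *Function theory on manifolds which possess a pole*, Lecture Notes in Math. 699, Springer, 1979.

[HS] M. Hu and V. Shende, *Symplectomorphism invariance of the wrapped Fukaya category*, arXiv:2610.37808.

[KT] Y. Karshon and S. Tolman, *The Gromov width of complex Grassmannians*, Algebr. Geom. Topol. 5 (2005).

[Mc] D. McDuff, *The symplectic structure of Kähler manifolds of nonpositive curvature*, J. Differential Geom. 28 (1988).

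[Re] A. Reznikov, *Symplectic twistor spaces*, Ann. Global Anal. Geom. 11 (1993).

[Tr] L. Traynor, *Symplectic packing constructions*, J. Differential Geom. 42 (1995).

## Abstract

We prove a symplectic Cartan–Hadamard theorem for twistor spaces. Let $X$ be complete, simply connected and nonpositively curved, and suppose that Reznikov's form tames the Eells–Salamon structure. Under a sharp condition on the decay of the curvature, the twistor space of $X$ is symplectomorphic to that of hyperbolic space, which in dimension four is the resolved conifold. The symplectomorphism is the rescaled limit of a Moser flow, and it satisfies a sharp distance comparison.

**Keywords:** twistor space, Reznikov form, negative curvature, Moser's method, resolved conifold.

**Mathematics Subject Classification:** 53C28, 53D05, 53D35, 53C20.
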